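\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry,microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathcal N}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\qn}[2]{\lVert #1\rVert_{Q^{#2}}}
\newcommand{\op}[1]{\lVert #1\rVert_{\mathrm{op}}}

\title[The triangle inequality for quantum uniformity measures]{Dimension dependence of the triangle inequality for quantum uniformity measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\"Unal proved that, for $k\geq5$, the $k$-th quantum uniformity measure of Bu, Gu, and Jaffe violates the triangle inequality on some unspecified number of qudits. We prove that it does so in every dimension $p^n\geq3$, and also on a single qubit when $k\geq6$. This decides whether the measure is a norm for every order and every dimension, except for order five on a single qubit, which remains open. We also show that for each $k\geq5$ the best constant in the triangle inequality grows like a power of the dimension, and that the exponent is $(2+o(1))k/2^k$ as $k\to\infty$. Finally, we show that the matrix-valued Gowers functionals of order at least three are never norms when the group is nontrivial and the matrices have size at least two.
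\end{abstract}

\maketitle

\section{Introduction}

The Clifford hierarchy of Gottesman and Chuang~\cite{GC} organizes the gates that can be implemented by teleportation. Bu, Gu, and Jaffe~\cite{BGJ} described its levels through the quantum uniformity measures $\qn{\cdot}{k}$, which are noncommutative analogues of the Gowers norms. They proved that these measures are norms for $k=2,3$ and asked about the higher orders.

\"Unal~\cite{U} proved that $\qn{\cdot}{4}$ is a norm. He also proved that for each prime $p$ and each $k\geq5$ there is some $n$ for which the triangle inequality fails on $n$ qudits of dimension $p$. His argument passes through the structure theory of norming linear systems~\cite{CCLSV}, and it specifies neither $n$ nor the size of the violation. We address both points. Write $\mathcal H=\C^p$.

\begin{theorem}\label{thm:main}
Let $p$ be prime, $n\geq1$ and $k\geq5$, and suppose that $(p,n,k)\neq(2,1,5)$. Then there are linear operators $S,T$ on $\mathcal H^{\otimes n}$ with
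\[
  \qn{S+T}{k}>\qn{S}{k}+\qn{T}{k}.
\]
\end{theorem}

Combined with~\cite{BGJ,U}, this shows that in each fixed dimension $p^n\geq3$, the measure $\qn{\cdot}{k}$ is a norm if and only if $k\in\{2,3,4\}$. On a single qubit the same holds for all $k\neq5$. The classification is thus one case short of complete: we do not know whether $\qn{\cdot}{5}$ is a norm on $2\times2$ matrices.

To measure the violation, let $K_k(n)$ be the least $K$ such that
\[
  \qn{S+T}{k}\leq K\bigl(\qn{S}{k}+\qn{T}{k}\bigr)
\]
for all operators $S,T$ on $\mathcal H^{\otimes n}$.

\begin{theorem}\label{thm:growth}
Fix a prime $p$ and $k\geq5$, and put $\gamma_k:=\max\{\tfrac12,\,2k-4\log_2k-13\}$. Then, with $d=p^n$ and $n\to\infty$,
\[
  d^{\gamma_k/2^k-o(1)}\leq K_k(n)\leq d^{2k/2^k}.
\]
\end{theorem}

If a norm satisfies $\|X\|\leq\qn{X}{k}\leq D\|X\|$ for all $X$, then $D\geq K_k(n)$. So for $k\geq5$, every norm distorts $\qn{\cdot}{k}$ by a factor exponential in the number of qudits. The upper bound is immediate from the comparison with the operator norm in~\cite[Remark~1]{U}. The new lower bound shows that the exponent in that comparison is asymptotically optimal among all norms as $k\to\infty$. Some growth is to be expected from Hatami's tensor power argument for graph functionals~\cite[Corollary~3.2]{Hatami}, but our proof is a direct construction.

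Our method also applies to the matrix-valued uniformity functionals of~\cite{GH,JT}. \"Unal~\cite[Section~7]{U} showed that these are not norms for $k=3,4$ on $\mathbb Z/2\mathbb Z$, and that for $k\geq5$ they are not norms for some group and some matrix size.

\begin{theorem}\label{thm:matrix}
Let $G$ be a nontrivial finite group, let $N\geq2$, and let $k\geq3$. Then $\|\cdot\|_{U^k(G)}$ violates the triangle inequality on the functions $G\to M_N(\C)$.
\end{theorem}

The paper is organized as follows. Section~2 collects the facts we use from~\cite{BGJ,U}. In Section~3, we differentiate twice at a rank one operator and obtain a criterion for the triangle inequality to fail. In Section~4, we verify this criterion on explicit vectors and prove Theorem~\ref{thm:main}. Section~5 proves Theorem~\ref{thm:growth}, and Section~6 proves Theorem~\ref{thm:matrix}.

\section{Preliminaries}

Let $d:=p^n$, let $(e_x)_{x\in\F_p^n}$ be the standard basis of $\mathcal H^{\otimes n}$, and let $\tau:=d^{-1}\Tr$. The notation $X\equiv Y$ means that $X$ and $Y$ differ by a scalar of modulus one.

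\subsection{Weyl operators and quantum uniformity measures}
Let $A:=\F_p^n\times\F_p^n$ and $\omega:=e^{2\pi i/p}$. For $a=(u,v)\in A$, the Weyl operator $W_a$ is the unitary $e_x\mapsto\omega^{u\cdot x}e_{x+v}$ multiplied by a phase, chosen as in~\cite{BGJ} so that $W_0=I$ and $W_{-a}=W_a^*$. These operators are an orthonormal basis for the inner product $\tau(S^*T)$. In particular,
\begin{equation}\label{eq:parseval}
  \sum_{a\in A}|\zeta^*W_a\xi|^2=d
  \qquad\text{for unit vectors }\xi,\zeta.
\end{equation}
With $\partial_hX:=W_hXW_h^*X^*$, the measures are given by
\[
  \N_k(X):=\qn{X}{k}^{2^k}
  :=\E_{h_1,\ldots,h_k\in A}\,\tau(\partial_{h_k}\cdots\partial_{h_1}X).
\]
Thus $\N_k$ is a polynomial in the entries of $X$ and their conjugates, and
\begin{equation}\label{eq:homogeneity}
  \N_k(\lambda X)=|\lambda|^{2^k}\N_k(X),
  \qquad
  \N_k(X\otimes I)=\N_k(X).
\end{equation}
By~\cite[Propositions~26--28 and~39]{BGJ}, $\N_k$ is nonnegative, it is invariant under multiplication by Weyl operators on either side when $k\geq2$, and
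\begin{align}
  \N_2(X)&=\sum_{a\in A}|\tau(W_aX)|^4,\label{eq:q2}\\
  \N_k(X)&=\E_{a\in A}\,\N_{k-1}(XW_aX^*)\qquad(k\geq3).\label{eq:recursive}
\end{align}
We also use the comparison from~\cite[Remark~1]{U}: for $k\geq2$,
\begin{equation}\label{eq:op}
  d^{-2k/2^k}\op{X}\leq\qn{X}{k}\leq\op{X}.
\end{equation}

\subsection{Weyl moments and rank one operators}
For even $\ell$, put
\[
  \mu_\ell(\psi):=\frac1d\sum_{a\in A}|\psi^*W_a\psi|^\ell.
\]
These are the moments behind the stabilizer R\'enyi entropies~\cite{LOH}. They satisfy $\mu_\ell(\psi\otimes e_0)=\mu_\ell(\psi)$.

For the rest of this section and in Sections~3 and~4, fix $k\geq5$ and set $r:=2^{k-2}$. Let $\mathcal L$ be the list $(4,4,8,16,\ldots,r/2)$, which is $(4,4)$ when $r=8$. Its entries sum to $r$. Define
\[
  f:=\prod_{\ell\in\mathcal L}\mu_\ell,
  \qquad
  g:=\mu_r.
\]
Both functions are positive away from $0$, and both are multiplied by $|\lambda|^{2r}$ when their argument is multiplied by $\lambda$. By~\eqref{eq:q2} and~\eqref{eq:recursive}, we have $\N_2(\xi\xi^*)=d^{-3}\mu_4(\xi)$ and $\N_j(\xi\zeta^*)=d^{-1}\mu_{2^{j-1}}(\zeta)\N_{j-1}(\xi\xi^*)$ for $j\geq3$. This gives the factorization of~\cite[Section~6]{U},
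\begin{equation}\label{eq:rank-one}
  \N_{k-1}(\xi\zeta^*)=d^{-k}f(\xi)g(\zeta).
\end{equation}

\section{A criterion for the failure of the triangle inequality}

The idea is that $f$ and $g$ have different gradients. Because of this, $\N_{k-1}$ can decrease when a positive operator is added to a pure state. Such a perturbation appears at second order in the term $a=0$ of~\eqref{eq:recursive}, and a suitable base point makes the other terms too small to compensate. Hessians were used to rule out graph norms by Lee and Sch\"ulke~\cite{LS}, and a second-order expansion also underlies the matrix-valued example in~\cite[Section~7]{U}.

For a smooth real function $\Phi$ on a complex vector space, we write
\[
  \Phi'(x;y):=\frac{\partial}{\partial s}\Phi(x+sy)\Big|_{s=0},
  \qquad
  \Phi''(x;y):=\frac{\partial^2}{\partial s\,\partial\bar s}\Phi(x+sy)\Big|_{s=0}
\]
for the Wirtinger derivatives in $s\in\C$. The first is complex linear in $y$, and $\Phi(x+y)=\Phi(x)+2\re\Phi'(x;y)+O(\|y\|^2)$.

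\subsection{The first derivative at a pure state}

\begin{lemma}\label{lem:gradient}
For all vectors $\psi\neq0$ and $\chi$,
\[
  \frac{\N_{k-1}'(\psi\psi^*;\chi\chi^*)}{\N_{k-1}(\psi\psi^*)}
  =\frac1r\,(\log f)'(\psi;\chi)\,\overline{(\log g)'(\psi;\chi)}.
\]
\end{lemma}

\begin{proof}
Put $P:=\psi\psi^*$ and $\lambda_a:=\psi^*W_a\psi$, so that $\lambda_{-a}=\overline{\lambda_a}$. We apply~\eqref{eq:recursive} to $\N_{k-1}(P+sY)$. A term with $\lambda_a=0$ is $O(|s|^r)$. If $\lambda_a\neq0$, then
\[
  (P+sY)W_a(P+sY)^*
  =\lambda_a\Bigl(\psi+s\frac{YW_a\psi}{\lambda_a}\Bigr)
   \Bigl(\psi+s\frac{YW_{-a}\psi}{\lambda_{-a}}\Bigr)^*+O(|s|^2).
\]
Let $\Lambda_1(\eta)$ and $\Lambda_2(\eta)$ be the derivatives $\partial/\partial s$ at $0$ of $\N_{k-2}((\psi+s\eta)\psi^*)$ and $\N_{k-2}(\psi(\psi+s\eta)^*)$. Both are complex linear in $\eta$. Averaging over $a$, and replacing $a$ by $-a$ in the terms with $\Lambda_2$, we obtain
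\[
  \N_{k-1}'(P;Y)=(\Lambda_1+\Lambda_2)(Y\psi^\flat),
  \qquad
  \psi^\flat:=\E_{a\in A}|\lambda_a|^{r-2}\,\overline{\lambda_a}\,W_a\psi.
\]
Hence $\N_{k-1}'(P;\xi\zeta^*)$ is a function of $\xi$ times a function of $\zeta$, and so
\[
  \N_{k-1}'(P;\chi\chi^*)\,\N_{k-1}'(P;P)
  =\N_{k-1}'(P;\chi\psi^*)\,\N_{k-1}'(P;\psi\chi^*).
\]
By~\eqref{eq:homogeneity}, $\N_{k-1}'(P;P)=r\N_{k-1}(P)$. By~\eqref{eq:rank-one}, the two factors on the right are $\N_{k-1}(P)(\log f)'(\psi;\chi)$ and $\N_{k-1}(P)\overline{(\log g)'(\psi;\chi)}$.
\end{proof}

\subsection{The second derivative}
Call a unit vector $\phi$ \emph{$q$-flat} if $|\phi^*W_a\phi|^2\leq q$ for all $a\neq0$.

\begin{proposition}\label{prop:criterion}
Suppose that $\mathcal H^{\otimes n}$ contains a $q$-flat vector, and put $\varepsilon:=dq^{r-1}$. Let $\psi\neq0$ and $\eta$ be vectors, and let $\Omega>0$ and $\kappa\geq0$ satisfy
\[
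  \Omega=\bigl|(\log(g/f))'(\psi;\eta)\bigr|,
  \qquad
  \kappa\geq(\log(fg))''(\psi;\eta).
\]
If
\begin{equation}\label{eq:criterion}
  2r\varepsilon\Bigl(1+\frac{\kappa}{\Omega^2}\Bigr)<1,
\end{equation}
then $\qn{\cdot}{k}$ violates the triangle inequality on $\mathcal H^{\otimes n}$.
\end{proposition}

\begin{proof}
Set $\chi:=\eta-c\psi$, where $c:=(\log(fg))'(\psi;\eta)/(2r)$. Since the logarithmic derivatives of $f$ and $g$ in the direction $\psi$ both equal $r$,
\begin{equation}\label{eq:opposite}
  (\log f)'(\psi;\chi)=-(\log g)'(\psi;\chi),
  \qquad
  |(\log g)'(\psi;\chi)|=\Omega/2.
\end{equation}
We have $\psi+s\chi=(1-cs)(\psi+\frac{s}{1-cs}\eta)$. The function $\log|1-cs|$ is harmonic near $0$, and $s\mapsto s/(1-cs)$ is holomorphic with derivative $1$ at $0$. Hence $(\log(fg))''(\psi;\chi)=(\log(fg))''(\psi;\eta)$. With
\[
  D_f:=\frac{f''(\psi;\chi)}{f(\psi)},\qquad D_g:=\frac{g''(\psi;\chi)}{g(\psi)},
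\]
it follows that $D_f+D_g\leq\kappa+\Omega^2/2$.

Let $\phi$ be $q$-flat and let $\phi_1$ be a unit vector orthogonal to $\phi$. Consider
\[
  X_t:=\psi\phi^*+t\,\chi\phi_1^*,\qquad t\in\C,
\]
and write $\lambda_a:=\phi^*W_a\phi$. If $\lambda_a=0$, then $\N_{k-1}(X_tW_aX_t^*)=O(|t|^{2r})$, so all sums below are restricted to $\lambda_a\neq0$. For such $a$, put
\[
  u_a:=\frac{\phi_1^*W_a\phi}{\lambda_a},
  \qquad
  w_a:=\frac{\phi_1^*W_a\phi_1}{\lambda_a}.
\]
Then
\[
  X_tW_aX_t^*
  =\lambda_a\Bigl[(\psi+tu_a\chi)(\psi+tu_{-a}\chi)^*
   +|t|^2(w_a-u_a\overline{u_{-a}})\,\chi\chi^*\Bigr].
\]
We apply $\N_{k-1}$ to the bracket, divide by $\N_{k-1}(\psi\psi^*)$, and find the coefficient of $t\bar t$. By~\eqref{eq:rank-one} and~\eqref{eq:opposite}, the first summand contributes
\[
  |u_a|^2D_f+|u_{-a}|^2D_g-\frac{\Omega^2}{2}\re(u_a\overline{u_{-a}}).
\]
By Lemma~\ref{lem:gradient} and~\eqref{eq:opposite}, the second contributes
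\[
  -\frac{\Omega^2}{2r}\re(w_a-u_a\overline{u_{-a}}).
\]
Put $\sigma:=\sum_a|\lambda_a|^{2r}|u_a|^2$. Since $|\lambda_a|=|\lambda_{-a}|$, equation~\eqref{eq:recursive} gives
\begin{equation}\label{eq:levi}
  \frac{d^2\,\N_k''(X_0;\chi\phi_1^*)}{\N_{k-1}(\psi\psi^*)}
  =\sigma(D_f+D_g)
  -\frac{\Omega^2}{2r}\re\sum_a|\lambda_a|^{2r}\bigl(w_a+(r-1)u_a\overline{u_{-a}}\bigr).
\end{equation}

Now $u_0=0$ and $\lambda_0=w_0=1$. Flatness, \eqref{eq:parseval} and the Cauchy--Schwarz inequality yield
\[
  \sigma\leq\varepsilon,
  \qquad
  \sum_a|\lambda_a|^{2r}|u_au_{-a}|\leq\varepsilon,
  \qquad
  \sum_{a\neq0}|\lambda_a|^{2r}|w_a|\leq\varepsilon.
\]
The right side of~\eqref{eq:levi} is therefore at most
\[
  \varepsilon\Bigl(\kappa+\frac{\Omega^2}{2}\Bigr)-\frac{\Omega^2}{2r}(1-r\varepsilon)
  =\varepsilon(\kappa+\Omega^2)-\frac{\Omega^2}{2r},
\]
which is negative by~\eqref{eq:criterion}. So $t\mapsto\N_k(X_t)$ has negative Laplacian at $0$, and some small real or imaginary $t$ satisfies
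\[
  \N_k(X_t)+\N_k(X_{-t})<2\N_k(X_0).
\]
By concavity of the $2^k$-th root,
\[
  \qn{X_t}{k}+\qn{X_{-t}}{k}<2\qn{X_0}{k}=\qn{X_t+X_{-t}}{k}.\qedhere
\]
\end{proof}

\section{Failure of the triangle inequality in small dimensions}

\subsection{Flat vectors}
The following examples are standard. Those in dimensions $2$ and $3$ are SIC fiducial vectors~\cite{RBSC}, and the cubic phases are due to Alltop~\cite{Alltop}.

\begin{lemma}\label{lem:flat}
There is a $q$-flat vector with $q=1/3$ when $d=2$, with $q=1/4$ when $d=3$ or $d=4$, and with $q=1/p$ when $d=p\geq5$.
\end{lemma}

\begin{proof}
For $d=2$, take the state with Bloch vector $(1,1,1)/\sqrt3$. For $d=3$ take $(e_1-e_2)/\sqrt2$, and for $d=4$ take $(e_{00}+e_{01}+e_{10}+ie_{11})/2$. In these two cases every $\phi^*W_a\phi$ with $a\neq0$ has modulus $0$ or $1/2$. For $p\geq5$, take $p^{-1/2}\sum_x\omega^{x^3}e_x$. Its coefficient at $(u,v)\neq0$ vanishes if $v=0$, and is otherwise a normalized quadratic Gauss sum, of modulus $p^{-1/2}$.
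\end{proof}

\subsection{Moments of a two-point vector}
On a single qudit, let $\psi:=e_0+se_1$ and $\eta:=se_1$, where $s\neq0$, and write $z:=|s|^2$. We abbreviate $\mu_\ell(\psi)$, $\mu_\ell'(\psi;\eta)$ and $\mu_\ell''(\psi;\eta)$ to $\mu_\ell$, $\mu_\ell'$ and $\mu_\ell''$. The two derivatives multiply a monomial $s^i\bar s^j$ by $i$ and by $ij$, respectively. Since $(\log\mu_\ell)''\leq\mu_\ell''/\mu_\ell$, in Proposition~\ref{prop:criterion} we may take
\begin{equation}\label{eq:omega-kappa}
  \Omega=\Bigl|\frac{\mu_r'}{\mu_r}-\sum_{\ell\in\mathcal L}\frac{\mu_\ell'}{\mu_\ell}\Bigr|,
  \qquad
  \kappa=\frac{\mu_r''}{\mu_r}+\sum_{\ell\in\mathcal L}\frac{\mu_\ell''}{\mu_\ell},
\end{equation}
provided that $\Omega>0$ and $\kappa\geq0$, as will be the case below.

Let $4\mid\ell$. For odd $p$, the coefficient $\psi^*W_{(u,v)}\psi$ has modulus $|1+z\omega^u|$ if $v=0$, modulus $|s|$ if $v=\pm1$, and vanishes otherwise. For $p=2$, the four moduli are $|1\pm z|$ and $|s\pm\bar s|$. Hence
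\begin{equation}\label{eq:moments}
  \mu_\ell=
  \begin{cases}
    \displaystyle 2z^{\ell/2}+\sum_{i\equiv j\ (\mathrm{mod}\ p)}\binom{\ell/2}{i}\binom{\ell/2}{j}z^{i+j},&p\text{ odd},\\[14pt]
    \displaystyle \sum_{m\text{ even}}\binom{\ell}{m}\bigl(z^m+s^m\bar s^{\,\ell-m}\bigr),&p=2.
  \end{cases}
\end{equation}

\begin{lemma}\label{lem:large-k}
Let $r\geq16$, and let $s>0$ with $z=1/(20r)$. For every prime $p$, we have $\Omega>0$ and $0\leq\kappa/\Omega^2\leq108000$.
\end{lemma}

\begin{proof}
The polynomials in~\eqref{eq:moments} have nonnegative coefficients and are symmetric in $s,\bar s$. So at $s>0$ we may write
\[
  \mu_\ell=1+\sum_{m\geq2}c_{\ell,m}z^m,
  \qquad
  \mu_\ell'=\sum_{m\geq2}m\,c_{\ell,m}z^m,
  \qquad
  0\leq\mu_\ell''\leq\sum_{m\geq2}m^2c_{\ell,m}z^m.
\]
Here $0\leq c_{\ell,m}\leq\ell^m$. Indeed, $c_{\ell,m}\leq\binom{\ell}{m}$ for $m\neq\ell/2$, while $c_{\ell,\ell/2}\leq\binom{\ell}{\ell/2}+2^{\ell-1}\leq4^{\ell/2}$.

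For odd $p$, we have $c_{\ell,2}=\ell^2/4$, plus $2$ if $\ell=4$. For $p=2$, we have $c_{\ell,2}=\binom{\ell}{2}$, plus $8$ if $\ell=4$. Since $\sum_{\mathcal L}\ell=r$ and $\sum_{\mathcal L}\ell^2=(r^2+32)/3$, the difference $c_{r,2}-\sum_{\mathcal L}c_{\ell,2}$ equals $(r^2-40)/6$ for odd $p$ and $(r^2-64)/3$ for $p=2$. Both are at least $r^2/8$.

Put $\delta:=rz=1/20$. For $0\leq x\leq\delta$,
\[
  \sum_{m\geq2}x^m\leq1.1x^2,
  \qquad
  \sum_{m\geq3}mx^m\leq4x^3,
  \qquad
  \sum_{m\geq2}m^2x^m\leq5x^2.
\]
We apply these with $x=\ell z$. Using $\mu_\ell\geq1$ and $\sum_{\mathcal L}\ell^3\leq r^3/4$, we obtain
\begin{align*}
  \frac{\mu_r'}{\mu_r}&\geq2c_{r,2}z^2(1-1.1\delta^2)\geq2c_{r,2}z^2-3\delta^4,\\
  \sum_{\ell\in\mathcal L}\frac{\mu_\ell'}{\mu_\ell}&\leq2z^2\sum_{\ell\in\mathcal L}c_{\ell,2}+\delta^3.
\end{align*}
Thus $\Omega\geq\delta^2/4-\delta^3-3\delta^4\geq\delta^2/6$. Also $\kappa\leq5z^2(r^2+\sum_{\mathcal L}\ell^2)\leq\frac{15}{2}\delta^2$. Therefore $\kappa/\Omega^2\leq270/\delta^2=108000$.
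\end{proof}

\begin{lemma}\label{lem:five}
Let $r=8$ and $s=e^{i\pi/4}/\sqrt{10}$. Then $\Omega>0$ and $\kappa>0$. Moreover, $\kappa/\Omega^2<312$ for odd $p$, and $\kappa/\Omega^2<235$ for $p=2$.
\end{lemma}

\begin{proof}
For odd $p$, equation~\eqref{eq:moments} reads
\[
  \mu_4=1+6z^2+z^4,
  \qquad
  \mu_8=1+16z^2+38z^4+16z^6+z^8,
\]
with the extra terms $8z^3+8z^5$ in $\mu_8$ when $p=3$. For $p=2$,
\begin{align*}
  \mu_4&=1+12z^2+z^4+s^4+\bar s^4,\\
  \mu_8&=1+28z^2+140z^4+28z^6+z^8+28(s^6\bar s^2+s^2\bar s^6)+s^8+\bar s^8.
\end{align*}
At $z=1/10$ and $s^4=-z^2$, the exact values are
\[
\begin{array}{c|c|ccc}
  p&\ell&\mu_\ell&\mu_\ell'&\mu_\ell''\\ \hline
  \text{odd}&4&1.0601&0.1204&0.2416\\
  \geq5&8&1.16381601&0.33529608&0.70137664\\
  3&8&1.17189601&0.35969608&0.77537664\\ \hline
  2&4&1.1001&0.2004&0.4816\\
  2&8&1.28862801&0.59456808&1.27780864
\end{array}
\]
Since $\mathcal L=(4,4)$, equation~\eqref{eq:omega-kappa} gives $\Omega>0.06$ and $\kappa<1.12$ for odd $p$, and $\Omega>0.09$ and $\kappa<1.9$ for $p=2$. The stated bounds follow.
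\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By~\eqref{eq:homogeneity}, a violation on $n$ qudits gives one on $n+1$ qudits. It suffices to verify~\eqref{eq:criterion} in three cases, using the flat vectors of Lemma~\ref{lem:flat}.

Suppose that $k\geq6$ and $n=1$. For every $p$ we have $\varepsilon\leq2\cdot3^{1-r}$. As $r\geq16$, this gives $2r\varepsilon\leq64\cdot3^{-15}<1/200000$, and Lemma~\ref{lem:large-k} implies~\eqref{eq:criterion}.

Suppose that $k=5$, $p$ is odd and $n=1$. Then $\varepsilon\leq3\cdot4^{-7}$, so $2r\varepsilon\leq3/1024<1/341$. Lemma~\ref{lem:five} implies~\eqref{eq:criterion}.

Finally, suppose that $k=5$, $p=2$ and $n=2$. Then $\varepsilon=4^{-6}$, so $2r\varepsilon=1/256$. We use $\psi\otimes e_0$ and $\eta\otimes e_0$, for which $\Omega$ and $\kappa$ keep their single-qubit values. Lemma~\ref{lem:five} again implies~\eqref{eq:criterion}.
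\end{proof}

\begin{remark}
On a single qubit with $k=5$, equation~\eqref{eq:parseval} forces $q\geq1/3$. So~\eqref{eq:criterion} would require $\kappa/\Omega^2<68$, which our test vector does not achieve. Real vectors do not help either, since $\mu_8=\mu_4^2$ on $\mathbb R^2$. We have neither a counterexample nor a proof of the triangle inequality in this case.
\end{remark}

\section{Growth of the triangle constant}

We take $S$ to be a partial isometry whose range is almost orthogonal to all its nontrivial Weyl translates. Adding a small multiple $T$ of a stabilizer projection tilts that range towards a stabilizer code. This gains a factor close to $d^2$ in most steps of the recursion~\eqref{eq:recursive}.

Throughout this section, $p$, $k\geq5$ and a parameter $\nu\in(0,1]$ are fixed, and $o(1)$ refers to $n\to\infty$. Put
\[
  m:=\lceil\nu n\rceil,
  \qquad
  R:=p^{n-m},
  \qquad
  \rho:=R/d=d^{-\nu+o(1)}.
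\]

\subsection{Two orthogonal codes}
Let $J:\mathcal H^{\otimes(n-m)}\to\mathcal H^{\otimes n}$ be the isometry $\xi\mapsto\xi\otimes e_0^{\otimes m}$. Let $A_0$ consist of the $(u,v)\in A$ such that the last $m$ coordinates of $v$ vanish. This subgroup has density $\rho$, and
\begin{equation}\label{eq:code}
  W_aJ\equiv JL_a\quad(a\in A_0),
  \qquad
  J^*W_aJ=0\quad(a\notin A_0),
\end{equation}
where $L_a$ is a Weyl operator on the first $n-m$ qudits. Each such Weyl operator occurs for exactly $1/\rho$ elements of $A_0$.

The second code is a Pauli manipulation detection code in the sense of Bergamaschi~\cite{Berg}. A standard random construction gives the parameters we need.

\begin{lemma}\label{lem:pmd}
There is an isometry $V:\mathcal H^{\otimes(n-m)}\to\mathcal H^{\otimes n}$ such that $V^*J=0$ and
\[
  \delta:=\max_{a\neq0}\op{V^*W_aV}\leq d^{-\nu/2+o(1)}.
\]
\end{lemma}

\begin{proof}
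Let $V$ be a Haar random isometry into the orthogonal complement of the range of $J$. This complement has dimension $d-R\geq d/2\geq R$. Fix a unit vector $\xi$ and $a\neq0$. Then $y=V\xi$ is uniform on the unit sphere of the complement. The function $y^*W_ay$ is $2$-Lipschitz, and its mean $-\Tr(J^*W_aJ)/(d-R)$ has modulus at most $2\rho$. L\'evy's concentration inequality~\cite{Ledoux}, applied to the real and imaginary parts, gives an absolute constant $c>0$ with
\[
  \mathbb P\bigl(|\xi^*V^*W_aV\xi|>2\rho+t\bigr)\leq4e^{-cdt^2}.
\]
Choose a $\frac18$-net of the unit sphere of $\C^R$ with at most $17^{2R}$ points. The numerical radius of an operator $B$ is at least $\op{B}/2$, so $\op{B}\leq4\max|\xi^*B\xi|$, with the maximum taken over the net. A union bound over $\xi$ and $a$ shows that $\delta=O\bigl(\sqrt{(R+\log d)/d}\bigr)$ with positive probability.
\end{proof}

\subsection{The three estimates}
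Define $E$ and $\alpha$ by
\[
  E:=5\nu+\sum_{j=3}^{k-1}\min\{2,2^{j-2}\nu\},
  \qquad
  2^k\alpha:=E-(k+1)\nu.
\]
Each term of the sum lies between $2\nu$ and $2$, so $0<\alpha\leq2k/2^k$. Set
\[
  \theta:=d^{-\alpha},
  \qquad
  S:=VJ^*,
  \qquad
  T:=\theta JJ^*.
\]

\begin{lemma}\label{lem:upper}
Both $\N_k(S)$ and $\N_k(T)$ are at most $d^{-E+o(1)}$.
\end{lemma}

\begin{proof}
By~\eqref{eq:q2}, \eqref{eq:recursive} and~\eqref{eq:code}, we have $\N_2(JJ^*)=\rho^3$ and $\N_j(JJ^*)=\rho\N_{j-1}(JJ^*)$ for $j\geq3$. Hence $\N_k(T)=\theta^{2^k}\rho^{k+1}=d^{-E+o(1)}$.

Let $b_j$ be the supremum of $\N_j(VCV^*)$ over all $C$ with $\op{C}\leq1$. The coefficient $\tau(W_aVCV^*)$ has modulus at most $\rho$ for $a=0$ and at most $\rho\delta$ otherwise. The squares of these moduli sum to at most $\rho$. Thus~\eqref{eq:q2} gives
\[
  b_2\leq\rho^4+\rho^3\delta^2\leq d^{-4\nu+o(1)}.
\]
Separating the term $a=0$ in~\eqref{eq:recursive} gives $b_j\leq(d^{-2}+\delta^{2^{j-1}})b_{j-1}$ for $j\geq3$. Finally, $\N_k(S)\leq\rho\,b_{k-1}$ by~\eqref{eq:recursive} and~\eqref{eq:code}. Multiplying these bounds and using Lemma~\ref{lem:pmd} proves the claim.
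\end{proof}

\begin{lemma}\label{lem:lower}
If $8\alpha\leq\nu$, then $\N_k(S+T)\geq d^{-E'+o(1)}$, where
\[
  E':=4\nu+8\alpha+\sum_{j=3}^{k-1}\min\{2,\nu+2^j\alpha\}.
\]
\end{lemma}

\begin{proof}
Write $S+T=UJ^*$ with $U:=V+\theta J$. Call an operator on $\mathcal H^{\otimes(n-m)}$ \emph{almost Weyl} if it is within $o(1)$, in operator norm, of a Weyl operator times a phase. This property is preserved by adjoints and by products of boundedly many factors. All errors below are uniform in $a$.

For $a\in A_0$, equation~\eqref{eq:code} and $V^*J=0$ give
\[
  U^*W_aU=V^*W_aV+\theta^2J^*W_aJ.
\]
We have $\theta=o(1)$ and $\delta/\theta^2\leq d^{-\nu/4+o(1)}=o(1)$. Hence $U^*W_aU=\theta_a^2C_a$, where $C_a$ is within $o(1)$ of $L_a$ times a phase, $\theta_0:=1$, and $\theta_a:=\theta$ for $a\neq0$.

We claim that every almost Weyl $C$ satisfies
\begin{equation}\label{eq:induction}
  \N_j(UCU^*)\geq(1-o(1))\,\rho^3\theta^8\prod_{i=3}^{j}\max\{d^{-2},\rho\theta^{2^i}\}
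  \qquad(2\leq j\leq k-1).
\end{equation}
There are $1/\rho$ elements $a\in A_0$ for which $C_aC$ is within $o(1)$ of a phase times the identity. For each of them,
\[
  |\tau(W_aUCU^*)|=d^{-1}\theta_a^2\,|\Tr(C_aC)|\geq(1-o(1))\rho\theta^2.
\]
So~\eqref{eq:q2} gives the case $j=2$. For $j\geq3$, we keep only the terms $a\in A_0$ in~\eqref{eq:recursive}:
\[
  \N_j(UCU^*)\geq d^{-2}\sum_{a\in A_0}\theta_a^{2^j}\,\N_{j-1}(UCC_aC^*U^*).
\]
Each $CC_aC^*$ is almost Weyl, and $d^{-2}\sum_{a\in A_0}\theta_a^{2^j}\geq\max\{d^{-2},\rho\theta^{2^j}\}$. This proves~\eqref{eq:induction} by induction. The lemma follows, because
\[
  \N_k(UJ^*)=d^{-2}\sum_{a\in A_0}\N_{k-1}(UL_aU^*)
\]
and $d^{-2}|A_0|=\rho$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:growth}}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
The upper bound follows from~\eqref{eq:op} and the triangle inequality for the operator norm.

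If $8\alpha\leq\nu$, then Lemmas~\ref{lem:upper} and~\ref{lem:lower} give $K_k(n)\geq d^{(E-E')/2^k-o(1)}$, where
\begin{equation}\label{eq:gain}
  E-E'=(\nu-8\alpha)+\sum_{j=3}^{k-1}\Bigl(\min\{2,2^{j-2}\nu\}-\min\{2,\nu+2^j\alpha\}\Bigr).
\end{equation}
Every term here is nonnegative, since $\nu+2^j\alpha\leq(1+2^{j-3})\nu\leq2^{j-2}\nu$.

First take $\nu=1$. Then $E=2k-1$ and $\alpha=(k-2)/2^k\leq3/32$. The first term of~\eqref{eq:gain} and the term $j=3$ both equal $1-8\alpha\geq1/4$. Hence $E-E'\geq1/2$. This proves the theorem for $k\leq10$, where $\gamma_k=1/2$.

For $k\geq11$, we may also take $\nu=1/k$, since $8\alpha\leq16k/2^k\leq1/k$. Consider the integers $j$ with
\[
  \log_2k+3\leq j\leq k-1-\log_2k.
\]
There are at least $k-2\log_2k-5$ of them, and each contributes at least $2-1/k-2^j\alpha$ to~\eqref{eq:gain}. Over this range the terms $1/k$ sum to at most $1$, and the terms $2^j\alpha$ sum to at most $2^k\alpha/k\leq2$. Therefore $E-E'\geq2k-4\log_2k-13$.
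\end{proof}

\section{Matrix-valued uniformity functionals}

Let $G$ be a finite group with identity $e$. For $F:G\to M_N(\C)$, put $\Delta_hF(x):=F(hx)F(x)^*$. The functionals of~\cite{GH,JT} are the $2^k$-th roots of the nonnegative quantities
\[
  \mathcal U_k(F):=\|F\|_{U^k(G)}^{2^k}
  :=\E_{x,h_1,\ldots,h_k\in G}\,\frac1N\Tr\bigl(\Delta_{h_k}\cdots\Delta_{h_1}F(x)\bigr).
\]
By definition, $\mathcal U_k(F)=\E_{h\in G}\,\mathcal U_{k-1}(\Delta_hF)$. We argue as in Section~3, but here the terms with $h\neq e$ can be made to vanish to fourth order.

\begin{proof}[Proof of Theorem~\ref{thm:matrix}]
Fix $y\in G\setminus\{e\}$ and orthonormal vectors $e_0,e_1\in\C^N$. For positive parameters $u,\beta$ and $c<1$, put
\[
  \eta:=ce_0+\sqrt{1-c^2}\,e_1,
  \qquad
  \chi:=e_1-uc\,e_0,
  \qquad
  P:=e_0e_0^*,
  \qquad
  Q:=\eta\eta^*.
\]
For $t\in\mathbb R$, let $F_t$ be supported on $\{e,y\}$ with
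\[
  F_t(e):=P+t\chi e_1^*,
  \qquad
  F_t(y):=\beta\eta e_1^*.
\]
For $h\neq e$ we have $\Delta_hF_t=O(t)$. With $j:=k-1\geq2$, it follows that
\[
  \mathcal U_k(F_t)=|G|^{-1}\mathcal U_j(H)+O(t^4),
\]
where $H:=\Delta_eF_t$ is supported on $\{e,y\}$, $H(e)=P+t^2\chi\chi^*$ and $H(y)=\beta^2Q$.

A tuple $(x,h_1,\ldots,h_j)$ contributes to $\mathcal U_j(H)$ the trace of a word whose $2^j$ letters are the values of $H$ at the points $h_1^{\varepsilon_1}\cdots h_j^{\varepsilon_j}x$, $\varepsilon\in\{0,1\}^j$. Suppose that all these points lie in $\{e,y\}$. Then each $h_i$ is either $e$ or the element $h$ that moves $x$ to the other point. If $h$ occurs twice, then $h^2=e$. So each point is determined by the parity of $\sum_{i:h_i=h}\varepsilon_i$. Consequently, the word is either constant or contains each letter exactly $2^{j-1}$ times.

The coefficient of $t^2$ is obtained by replacing one letter $P$ by $\chi\chi^*$ in all possible ways. The trace of a product of matrices $v_iv_i^*$ is the product of the inner products of cyclically consecutive vectors, and
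\[
  e_0^*\eta=c,
  \qquad
  e_0^*\chi=-uc,
  \qquad
  \eta^*\chi=1+O(c^2)
\]
as $c\to0$ with $u$ fixed. The constant word in $P$ therefore contributes $2^ju^2c^2$. Consider a nonconstant word with $m$ cyclic runs of $P$. Apart from the common factor $\beta^{2^j}$ and relative errors $O(c^2)$, replacing a letter gives
\begin{itemize}
  \item $u^2c^{2m+2}$ if it is in the interior of a run;
  \item $-uc^{2m}$ if it is at an end of a run of length at least two;
  \item $c^{2m-2}$ if it forms a run of length one.
\end{itemize}
When $m=1$, the run has length $2^{j-1}\geq2$. Hence the coefficient of $t^2$ in $\mathcal U_k(F_t)$ is a positive constant times
\[
  c^2\Bigl(2^ju^2+\beta^{2^j}(n_2-2n_1u)\Bigr)+O(c^4).
\]
Here $n_1$ counts the tuples with $m=1$, and $n_2$ counts the runs of $P$ of length one over all tuples with $m=2$. The tuple with $h_j=y$ and all other entries equal to $e$ shows that $n_1\geq1$.

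Choose $u>n_2/(2n_1)$, then $\beta$ large, then $c$ small. The coefficient of $t^2$ is then negative, so $\|F_{\pm t}\|_{U^k(G)}<\|F_0\|_{U^k(G)}$ for small $t\neq0$. As $F_t+F_{-t}=2F_0$, the triangle inequality fails.
\end{proof}

Since $\|\cdot\|_{U^2(G)}$ is always a norm~\cite[Corollary~2.4]{GH}, this classifies all orders $k\geq2$ for each nontrivial finite group and each $N\geq2$.

\end{document}
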